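# Surfaces containing two circles through each point: all dimensions, and all shapes in three-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find explicitly all surfaces in $\mathbb R^n$ that contain two circles through a general point, for every $n$. This was known for $n\le4$. Apart from the classical Darboux cyclides, all of them are given by one octonionic formula with unconstrained coefficients. In dimension three we classify the surfaces other than spheres and cyclides up to Möbius transformations, and show that they have exactly 17 shapes. Two of them are homeomorphic if and only if a diffeomorphism of $S^3$ takes one to the other. Three conjectures of Lubbes follow.

## 1. Introduction

We identify $S^n$ with $\mathbb R^n\cup\{\infty\}$ and count lines as circles. A *surface* is the set of all real points of an irreducible real algebraic surface in $S^n$ whose real points are Zariski dense. It is *parametrized* by a map if it is the Zariski closure of the image. It is *celestial* if it contains at least two circles through a general point. Analytic surfaces with two analytic families of circles are algebraic [S, SK]. A *Darboux cyclide* is a quartic surface in a 3-sphere. Cyclides are classical (see [T]) and we set them aside.

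### Previous results

We use the following three facts.

**(K1)** [S], [L1, Theorems 1 and 3]; see also [SK, Theorem 1.2]. A celestial surface in $S^n$ that is not a Darboux cyclide has a parametrization $(X_1:\dots:X_{n+2})$ by real polynomials of degree at most 2 in each of $u,v$, with
$$X_1^2+\dots+X_{n+1}^2=X_{n+2}^2.\tag{1}$$
In particular it lies in a sphere of dimension at most 7.

**(K2)** [SK], [FLS, Theorem II]. A celestial surface in $S^3$ is a sphere, a Darboux cyclide, or of degree 8. In the last case it is Möbius equivalent to the pointwise sum of two circles in $\mathbb R^3$, or to the pointwise product of two circles in the unit quaternions.

**(K3)** [L3, Theorem 1 and Corollary 1]. The complex singular locus of a product of degree 8 consists of four lines without real points, together with one of the following:

- a rational normal quartic (type D3);
- two circles meeting in one real point (type D4);
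- a conic, such that all curves above it in $\mathbb P^1\times\mathbb P^1$ are coordinate lines (type D5).

Skopenkov and Krasauskas [SK] obtained (K2) by solving (1) for $n=4$ with quaternions. In higher dimensions, Kollár [K] classified the surfaces with a circle through any two points. Lubbes [L1] listed the possible degrees, numbers of circles and Néron–Severi lattices, and showed that every dimension up to 7 occurs. To my knowledge, (1) had not been solved for any $n\ge5$.

In $S^3$, the homeomorphism types in degree 8 were known for surfaces covered by great circles [L2]. Their classification under diffeomorphisms of $S^3$ was conjectured there. The paper [L3] describes the sums, restricts the real self-intersections of products, and gives conjectural pictures of examples.

### All dimensions

A *complex structure* on $\mathbb R^n$ will mean a real matrix $J$ with $J^T=-J$ and $J^2=-1$. A vector polynomial is *bilinear* if it has the form $b_0+b_1u+b_2v+b_3uv$.

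**Theorem 1.** Let $X\subset S^n$ be a celestial surface that is not a Darboux cyclide. Up to a Möbius transformation, $X$ is parametrized as follows.

**(a)** If $n$ is even, by
$$\Phi(u,v)=A(u)^{-1}\,C(v)^{-1}\,B(u,v)\in\mathbb R^n.\tag{2}$$
Here $B$ is bilinear, $A(u)$ is $1$ or $u+J$, and $C(v)$ is $1$ or $v+K$, with complex structures $J,K$.

**(b)** For every $n$, regarding $X$ as a surface in $S^8=\mathbb O\cup\{\infty\}$, by
$$\Phi(u,v)=A(u)^{-1}\big(B(u,v)\,C(v)^{-1}\big).$$
Here $A,B,C$ are octonionic polynomials, $B$ is bilinear, and $A,C$ are nonzero of degree at most 1.

**(c)** If $n=5$ and $X$ lies in no 4-sphere, by one of the following maps, where $J,K$ are complex structures:

1. $e^{sJ}e^{tK}\big(\cos\rho\;e^{i(s+t)},\ \sin\rho\;e^{i(s-t)},\ 0\big)\in S^5\subset\mathbb R^6=\mathbb C^3$, with $\rho$ constant;
2. $\big((u+J)^{-1}B(u,v),\ v\big)\in\mathbb R^4\times\mathbb R$, with $B$ bilinear;
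3. $\big(e^{sJ}[c(s)+\operatorname{Re}(e^{2it}d(s))],\ \sin2t\big)\in\mathbb R^4\times\mathbb R$. Here $c(s)=c_1\cos s+c_2\sin s$ and $d(s)=d_1\cos s+d_2\sin s$, with $c_j\in\mathbb R^4$, $d_j\in\mathbb C^4$ and $d_j\cdot d_k=\delta_{jk}$.

Conversely, for every choice of the data in (a), (b) or (c), each coordinate curve lies on a circle.

Throughout, dot products and $|\cdot|^2$ are extended complex bilinearly. Together with (K2), Theorem 1 covers every dimension. For $n\ge7$ use (a) in $\mathbb R^8$, or (b); these surfaces automatically lie in a 7-sphere. We do not claim that the data are unique.

### Dimension three

Let $\mu,\nu$ be imaginary unit quaternions making an angle $\theta$. Let $e_1(s)\perp\mu$ and $e_2(t)\perp\nu$ be imaginary unit quaternions with $\dot e_1=\mu\times e_1$ and $\dot e_2=\nu\times e_2$. Put
$$\gamma_1(s)=\cos a+\sin a\,e_1(s),\qquad \gamma_2(t)=\cos b+\sin b\,e_2(t).$$
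Let $X(a,b,\theta)$ be the surface parametrized by $\varphi(s,t)=\gamma_1(s)\gamma_2(t)$, where
$$0<a\le b\le\pi/2,\qquad a<\pi/2,\qquad 0<\theta\le\pi/2.\tag{3}$$
Let $Y(k,\theta)\subset S^3$ be the sum of two circles of radii $k$ and $1$ whose planes meet at the angle $\theta$, where $0<k\le1$ and $0<\theta\le\pi/2$.

**Theorem 2.** The surfaces $X(a,b,\theta)$ and $Y(k,\theta)$ have degree 8. Every celestial surface of degree 8 in $S^3$ is Möbius equivalent to exactly one of them.

The *visible part* of such a surface is the image of the real parameter torus. The remaining real points form curves, called *whiskers*. Let $\Sigma$ be the set of visible singular points. A *mark* is a point at which the parametrization is equivalent to $(x,y)\mapsto(x,y^2,y(y^2-x^2))$.

Divide the sums into two cells, $k<1$ and $k=1$. Divide the region (3) into the 15 nonempty cells of the following table. In rows 4–9 we also require $\theta>b-a$.

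| Row | Condition | $\Sigma$ if $a<b$ | $\Sigma$ if $a=b$ | Marks |
|---|---|---|---|---|
| 1 | $\theta<b-a$ | empty | does not occur | 0 |
| 2 | $\theta=b-a,\ b<\pi/2$ | a point | does not occur | 0 |
| 3 | $\theta=b-a,\ b=\pi/2$ | a closed cuspidal edge | does not occur | 0 |
| 4 | $\theta<a+b,\ a+b+\theta<\pi$ | an arc | the symbol $\alpha$ | 0 |
| 5 | $\theta=a+b<\pi/2$ | an arc | the symbol $\alpha$ | 1 |
| 6 | $\theta>a+b$ | two arcs | the symbol $+$ | 0 |
| 7 | $a+b+\theta=\pi,\ \theta<\pi/2$ | a loop | the symbol $\infty$ | 1 |
| 8 | $a+b+\theta>\pi$ | a loop | the symbol $\infty$ | 0 |
| 9 | $\theta=a+b=\pi/2$ | a loop | the symbol $\infty$ | 2 |

**Theorem 3.** The set $\Sigma$ and the number of marks are as in the table. For two celestial surfaces of degree 8 in $S^3$, the following are equivalent:

1. they are homeomorphic;
2. a diffeomorphism of $S^3$ takes one to the other;
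3. their parameters lie in the same cell.

Thus there are exactly 17 types.

**Corollary 4.** The surface $X(a,b,\theta)$ has type D4 if $a=b$, type D5 if $b=\pi/2$, and type D3 otherwise. The following conjectures of Lubbes hold.

- [L3, Conjecture 1]: a surface of type D5 is Möbius equivalent to one covered by great circles.
- [L3, Conjecture 2]: in type D4, the set $\Sigma$ is never an arc, two arcs, or the symbol $\sigma$.
- [L2, Conjecture 1]: up to diffeomorphisms of $S^3$, the three examples given there are the only celestial surfaces of degree 8 covered by great circles.

Row 2 also supplies a case missing from the list in [L3, Corollary 3].

### Methods

For Theorem 1 we find a complex parameter line that spans a totally isotropic subspace. The Lorentzian signature then gives a centre of stereographic projection for which the denominator splits as $f(u)g(v)$. For quaternions, the link between isotropic parameter lines and linear factors appears in [FLS]. Our division step resembles the removal of a simple factor in loop group theory.

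For Theorem 3 we show that the double points of a product are governed by the intersection of two round cylinders. The local forms and the isotopy argument are standard singularity theory, going back to Whitney, Thom and Mond [M].

## 2. Proof of Theorem 1

Homogenize the parametrization in (K1) to a form $\phi(u,v)$ of bidegree $(2,2)$ with values in the null cone of $\mathbb R^{n+1,1}$.

Write $\phi=D\phi_0$, where the components of $\phi_0$ have no common factor. At real arguments, the time coordinate of $\phi_0$ vanishes only where $\phi_0$ does. This happens at finitely many points of $\mathbb{RP}^1\times\mathbb{RP}^1$, so that coordinate does not change sign on $(\mathbb R^2\setminus0)^2$. Hence both degrees of $\phi_0$ are even. Both are positive because the image is a surface, so $D$ is constant. We may assume that the real values of $\phi$ lie in the closed future cone.

**Lemma 5.** There is $z\in\mathbb{CP}^1$ such that the vectors $\phi(z,v)$ span a totally isotropic complex subspace $W$. The real subspace $E=\{\operatorname{Re}x:x\in W\}$ is positive semidefinite. If it is definite, its dimension is even.

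*Proof.* Write $\phi=x_0(u)+x_1(u)v+x_2(u)v^2$. The identity $\langle\phi,\phi\rangle=0$ says that
$$\langle x_0,x_0\rangle=\langle x_0,x_1\rangle=\langle x_1,x_2\rangle=\langle x_2,x_2\rangle=0,\qquad 2\langle x_0,x_2\rangle=-\langle x_1,x_1\rangle.$$
Take for $z$ a zero of the binary quartic $\langle x_1,x_1\rangle$.

For $x\in W$, the vectors $\operatorname{Re}x$ and $\operatorname{Im}x$ are orthogonal and have equal squares. Two timelike vectors are never orthogonal, so these squares are nonnegative.

The space $W\cap\overline W$ is spanned by real null vectors of $E$. If $E$ is definite, it is therefore zero, and $E\otimes\mathbb C=W\oplus\overline W$. ∎

**Lemma 6.** Let $p\ne0$ be a future-pointing null or timelike vector orthogonal to $E$. Then $-\langle p,\phi\rangle=f(u)g(v)$, where $f,g$ are nonzero nonnegative quadratic forms and $f(z)=0$. If $p$ is timelike, both forms are definite.

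*Proof.* The form $P=-\langle p,\phi\rangle$ is nonnegative and vanishes on $u=z$. It is nonzero, since otherwise $\phi$ would be proportional to $p$.

If $z$ is not real, $P$ is divisible by the definite form with zeros $z,\bar z$. If $z$ is real, nonnegativity forces $P$ to vanish doubly there. This gives the factorization.

If $p$ is timelike, $\phi$ vanishes at each real zero of $P$. A real zero of $f$ or $g$ would then give a common factor of $\phi$. ∎

After real linear changes of the homogeneous variables, we may dehomogenize so that
$$f\in\{1,\,1+u^2\},\qquad g\in\{1,\,1+v^2\},\qquad z=i\ \text{ if } f\ne1.\tag{4}$$

**Lemma 7.** Let $N$ be even, and let $Q\in\mathbb R[u,v]^N$ have degree at most 2 in $u$. Suppose that the vectors $Q(i,v)$ span a totally isotropic subspace of $\mathbb C^N$. Then
$$\frac{Q}{1+u^2}=(u+J)^{-1}Q_1,\qquad |Q|^2=(1+u^2)|Q_1|^2,$$
for a complex structure $J$ and a real polynomial $Q_1$ with $\deg_uQ_1\le1$ and $\deg_vQ_1\le\deg_vQ$.

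*Proof.* Choose a Hermitian orthonormal basis $w_j$ of the subspace. By isotropy, the vectors $\sqrt2\operatorname{Re}w_j$, $\sqrt2\operatorname{Im}w_j$ are orthonormal. Define $J$ on their span by $Jw_j=-iw_j$, and extend it to the even-dimensional orthogonal complement.

The real polynomial $(u+J)Q$ vanishes at $u=i$, so it equals $(1+u^2)Q_1$. The norm identity follows from $(u+J)^T(u+J)=1+u^2$. ∎

**Lemma 8.** Let $N$ be even and let $f,g$ be as in (4). Let $Q\in\mathbb R[u,v]^N$ and $R\in\mathbb R[u,v]$ have bidegree at most $(2,2)$, with $|Q|^2=fgR$. If $f\ne1$, assume that the vectors $Q(i,v)$ span a totally isotropic subspace. Then $Q/(fg)$ has the form (2).

*Proof.* First, $Q/f=A^{-1}Q_1$ with $\deg_uQ_1\le1$ and $|Q_1|^2=gR$. For $f\ne1$ this is Lemma 7. For $f=1$, take $Q_1=Q$ and compare degrees in $|Q|^2=gR$.

If $g=1$, the same comparison shows that $Q_1$ is bilinear. Otherwise $Q_1(u,i)=q_0+uq_1$ is null for all $u$. Hence $q_0\cdot q_0=q_0\cdot q_1=q_1\cdot q_1=0$, and Lemma 7 applies to $Q_1$ in the variable $v$. ∎

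**Proof of (a).** There is a nonzero null vector $p\perp E$. If $E$ is degenerate, take $p$ in its radical. If $E$ is definite, then $E^\perp$ is Lorentzian of even dimension, and so contains a null vector.

Choose coordinates $\phi=(P,Q,R)$ in which the quadratic form is $|Q|^2-PR$ and $p=(0,0,2)$. Then $P=fg$ by Lemma 6, and stereographic projection from $p$ gives $\Phi=Q/(fg)$. Since $P$ vanishes on $W$, the vectors $Q(z,v)$ span a totally isotropic subspace. Apply Lemma 8.

**Proof of (b).** Repeat the proof of (a) in $\mathbb R^8=\mathbb O$, changing only Lemma 7.

By [BS], the two families of maximal totally isotropic subspaces of $\mathbb O\otimes\mathbb C$ consist of the spaces $x(\mathbb O\otimes\mathbb C)$ and $(\mathbb O\otimes\mathbb C)x$, with $x\neq0$ null. A totally isotropic subspace of dimension at most 3 lies in a member of each family. By alternativity, it is annihilated by left multiplication by some nonzero null octonion, and by right multiplication by another.

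Scale such an annihilator to $x_0+ix_1$, where $x_0,x_1\in\mathbb O$ are orthonormal and $i$ is the scalar unit of $\mathbb C$. Multiplication by $x_0+ux_1$ then plays the role of $u+J$. Use left multiplication for the variable $u$ and right multiplication for $v$.

**Proof of (c).** We will substitute $u=\cot s$ and $v=\cot t$. Then $(u+J)^{-1}=\sin s\;e^{-sJ}$, and we rename $-J$ as $J$, and likewise for $K$.

*Suppose that $E$ is definite.* Choose a unit timelike $p\perp E$, and write $\phi=(Q,P)$ with $Q\in p^\perp=\mathbb R^6$ and $|Q|^2=P^2$. By Lemma 6 we may take $P=(1+u^2)(1+v^2)$. Lemma 8, with $R=P$, gives
$$Q/P=e^{sJ}e^{tK}\big(\beta_1(s+t)+\beta_2(s-t)\big),$$
where each $\beta_j(x)$ is a linear combination of $\cos x$ and $\sin x$ with vector coefficients. The norm is identically 1. Comparing Fourier coefficients shows that $\beta_1,\beta_2$ have constant norms and span orthogonal subspaces. This is form 1.

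*Suppose that $E$ is degenerate.* Project from its radical as in (a), so that $\Phi=Q/(fg)\in\mathbb R^5$. If $f=g=1$, then $\Phi$ is bilinear and lies in an affine 3-space, which is excluded. If $f=1\ne g$, the vectors $Q(u,i)$ span a totally isotropic subspace, as in Lemma 8, and we exchange $u$ and $v$. So we may assume that $f=1+u^2$ and that the vectors $Q(i,v)$ span a totally isotropic subspace of $\mathbb C^5$.

This subspace has dimension at most 2, so after a rotation it lies in $\mathbb C^4\times0$. The last coordinate of $Q$ is then divisible by $f$. Lemma 7, applied to the first four coordinates, gives
$$\Phi=\big((u+J)^{-1}Q_1(u,v),\ h(v)\big)/g(v).$$
The last coordinate is not constant, since $X$ lies in no 4-sphere.

If $g=1$, then $Q_1$ and $h$ have degree at most 1 in $v$, and an affine change of $v$ gives form 2.

If $g=1+v^2$, a similarity and a shift of $t$ turn the last coordinate into $\sin2t$. Then $\Phi$ has form 3 for some $c_j,d_j$. The coefficient of $e^{4it}$ in $|\Phi|^2$ is $(d(s)\cdot d(s)-1)/4$. It vanishes because $|\Phi|^2=R/(fg)$. Hence $d_j\cdot d_k=\delta_{jk}$.

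**The converse.** In every case, $\Phi$ and $|\Phi|^2$ have numerators of bidegree at most $(2,2)$ over a common denominator $fg$ of bidegree at most $(2,2)$. In (a) the numerators are $A^TC^TB$ and $|B|^2$. In (b) they are $\bar A(B\bar C)$ and $|B|^2$. In (c) this is read off from the formulas, using $d(s)\cdot d(s)=1$ for form 3. So each coordinate curve lies in a plane section of the sphere. ∎

## 3. Double points of a product

Every product of two circles in $S^3$ is congruent to a product $\gamma_1\gamma_2$ with $0<a\le b\le\pi/2$ and $0\le\theta\le\pi/2$. Indeed, a left and a right translation move the centres to 1. The signs of $\mu,\nu$ are free, and quaternion conjugation reverses the order of the factors.

We allow complex $s,t$. With $u=\tan(s/2)$ and $v=\tan(t/2)$, the map $\varphi$ becomes the biquadratic map
$$\big(fg:\hat\gamma_1(u)\hat\gamma_2(v)\big),\qquad f=1+u^2,\quad g=1+v^2,\quad \hat\gamma_1=f\gamma_1,\quad\hat\gamma_2=g\gamma_2.$$
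The domain $(\mathbb C/2\pi\mathbb Z)^2$ of $(s,t)$ is the set $fg\ne0$ in $\mathbb P^1\times\mathbb P^1$.

At a base point both $\hat\gamma_j$ are zero divisors, so $f=g=0$. They are then nonzero null imaginary vectors, orthogonal to $\mu$ and $\nu$ respectively. Their product vanishes exactly when they are proportional. Hence base points exist exactly when $\theta=0$, and in that case the degree is less than 8. It is also less than 8 if $a=b=\pi/2$, because then $\varphi(s+\pi,t+\pi)=\varphi(s,t)$.

From now on assume (3). Then $\varphi$ is a morphism on $\mathbb P^1\times\mathbb P^1$, and it is finite because $\mathcal O(2,2)$ is ample.

A *double pair* is either an ordered pair of distinct points of $(\mathbb C/2\pi\mathbb Z)^2$ with the same image, or a point together with a direction in the kernel of $d\varphi$. To define its *algebra*, take the equations $\varphi(P)=\varphi(P')$, blow up the diagonal, and divide the equations by a local equation of the exceptional divisor. The algebra is the local analytic algebra of the resulting equations. It is independent of coordinates in source and target.

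Write $s_\pm=\sigma\pm\delta$ and $t_\pm=\tau\pm\varepsilon$. Define
$$L=h\sin b\sin\theta+\cos b\cos\theta\cos\tau,\qquad G(\tau,h)=L^2+\cos^2b\,\sin^2\tau-\cos^2a.\tag{5}$$

**Lemma 9.** A double pair with $t$-coordinates $(t_-,t_+)$ exists if and only if $G(\tau,\cos\varepsilon)=0$. It is then unique, and its algebra is the local algebra of the plane curve $G(\tau,\cos\varepsilon)=0$. The exceptional divisor corresponds to $\sin\varepsilon=0$.

*Proof.* The equation $\varphi(s_+,t_-)=\varphi(s_-,t_+)$ is equivalent to
$$\gamma_1(s_-)^{-1}\gamma_1(s_+)=\gamma_2(t_+)\gamma_2(t_-)^{-1}.$$
Substitute $e_1(s_\pm)=e_1(\sigma)\cos\delta\pm\dot e_1(\sigma)\sin\delta$, and similarly for $e_2$. The equation becomes
$$1-2\xi^2+2\xi U=1-2\eta^2+2\eta V,\tag{6}$$
where
$$\begin{aligned}\xi&=\sin a\sin\delta,&\quad U&=\cos a\;\dot e_1(\sigma)-\sin a\cos\delta\;\mu,\\ \eta&=\sin b\sin\varepsilon,& V&=\cos b\;\dot e_2(\tau)+\sin b\cos\varepsilon\;\nu.\end{aligned}\tag{7}$$
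Note that $\xi^2+|U|^2=\eta^2+|V|^2=1$.

For two distinct points with the same image we have $t_+\ne t_-$, because $\gamma_1$ is injective. So $\eta\ne0$, and (6) is locally equivalent, as a system of analytic equations, to
$$(\xi,U)=\pm(\eta,V).\tag{8}$$

On the diagonal, take $\delta,\varepsilon$ near 0. A kernel direction has both components nonzero, since $\varphi_s,\varphi_t\ne0$. So we can use the chart $\xi=r\eta$ of the blow-up. The divided equations are $\eta(r^2-1)=0$ and $rU=V$. Their ideal contains
$$r^2|U|^2-|V|^2=(r^2-1)\big(1-(r^2+1)\eta^2\big),$$
and hence contains $r^2-1$. Eliminating $r=\pm1$ gives (8) again.

The map $(\sigma,\delta)\mapsto(\xi,U)$ is an isomorphism from $(\mathbb C/2\pi\mathbb Z)^2$ onto the subvariety $|U\times\mu|^2=\cos^2a$ of the complex unit sphere, which is a product of two smooth conics. Changing the sign of $(\xi,U)$ adds $\pi$ to both $\sigma$ and $\delta$, and leaves $s_\pm$ unchanged. So (8) determines $s_\pm$ and leaves the single equation $|V\times\mu|^2=\cos^2a$.

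Choose coordinates with $\nu=(1,0,0)$, $\mu=(\cos\theta,-\sin\theta,0)$ and, after a shift of $t$, $\dot e_2(\tau)=(0,\cos\tau,\sin\tau)$. With $h=\cos\varepsilon$,
$$V=(h\sin b,\ \cos b\cos\tau,\ \cos b\sin\tau),\tag{9}$$
and $|V\times\mu|^2-\cos^2a=G(\tau,h)$. ∎

Thus $V$ lies on two cylinders, with axes $\mu,\nu$ and radii $\cos a,\cos b$. Since $G\not\equiv0$, the map $\varphi$ is generically injective. So $X(a,b,\theta)$ has degree 8, and $\varphi$ is its normalization.

**Lemma 10.** The fibre of $\varphi$ over a real point $q$ has length at most 2.

*Proof.* The fibre lies in $fg\ne0$. It is isomorphic to the intersection of the complexified circles $\gamma_1$ and $q\gamma_2^{-1}$. These are distinct, because $\varphi$ is finite. They are sections of the complex sphere by real planes, so their intersection is contained in the section by a real line. That section has length at most 2. ∎

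## 4. Sums, and the proof of Theorem 2

In a suitable linear basis of $\mathbb R^3$, depending analytically on $(k,\theta)$, the sum $Y(k,\theta)$ is parametrized by
$$(x,y,z)=(\cos s,\ \cos t,\ k\sin s+\sin t).\tag{10}$$
This map is generically injective.

Let $\hat\gamma_1/f$ and $\hat\gamma_2/g$ now denote the two circles, centred at 0. The homogeneous form of the parametrization is
$$(P,Q,R)=\big(fg,\ \ g\hat\gamma_1+f\hat\gamma_2,\ \ (1+k^2)fg+2\hat\gamma_1\cdot\hat\gamma_2\big).$$
If $P=Q=0$, then $f=g=0$. In that case $R\ne0$, because two nonproportional null vectors of $\mathbb C^3$ are not orthogonal. So there are no base points, and the degree is 8. Circles in parallel planes have a planar sum. By (K2), it remains only to prove uniqueness in Theorem 2.

A Möbius equivalence $T$ between two of our surfaces lifts to an automorphism of their normalizations $\mathbb P^1\times\mathbb P^1$. For both sums and products, the homogeneous parametrization $\phi$ satisfies
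$$\langle\phi(u,v),\phi(u,v')\rangle=-\tfrac12f(u)^2g(v)g(v')\,|\gamma_2(t)-\gamma_2(t')|^2.$$
So $\phi(u,\cdot)$ spans a totally isotropic subspace exactly when $f(u)=0$. The same holds for the other family. Hence $T$ respects the divisor $fg=0$, and therefore the unique hyperplane that cuts it out.

For a product, that hyperplane is the polar of the centre of $S^3$. For a sum, it is the tangent hyperplane at $\infty$. So $T$ is either an isometry of $S^3$ between products or a similarity of $\mathbb R^3$ between sums. (That sums and products are inequivalent is also shown in [FLS].) It preserves the two families of circles, up to exchange.

For sums, this determines $k$ and $\theta$. For products, it determines the radii $a\le b$, and it determines $s,t$ up to shifts, signs and exchange. The mean values of $\gamma_1^{-1}\dot\gamma_1$ and $\dot\gamma_2\gamma_2^{-1}$ are $-\sin^2a\;\mu$ and $\sin^2b\;\nu$. So the mean of $\varphi_s\cdot\varphi_t$ over the torus has absolute value $\sin^2a\sin^2b\cos\theta$. This determines $\theta$. ∎

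## 5. Proof of Theorem 3

### 5.1 Local forms

By Lemma 10, the fibre over a real singular point of a product consists of two real reduced points, two conjugate reduced points, or one real point of length 2. In the first two cases the sheets are immersed.

We record the local forms for an analytic family $\varphi_\lambda$, near $\lambda=\lambda_0$. All coordinate changes are real analytic and preserve $\lambda$. They therefore respect the complex surface, and so also the whiskers.

**Two sheets.** They are transversal exactly when the algebra is that of a smooth curve. Two tangent real sheets can be written as $z=0$ and $z=p(x,y,\lambda)$, and the algebra is $\mathbb R\{x,y\}/(p|_{\lambda_0})$. We speak of a *saddle tangency* if $p|_{\lambda_0}$ has a nondegenerate indefinite critical point.

**One point of length 2.** The map has the form $(x,F_1,F_2)$, where $F_1(0,y,\lambda_0)$ has order exactly 2. The Morse lemma with parameters makes $F_1=y^2$. Subtracting the even part of $F_2$ then gives
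$$(x,y)\mapsto(x,w,z)=\big(x,\ y^2,\ y\,p(x,y^2,\lambda)\big).\tag{11}$$
The real surface is locally $z^2=w\,p(x,w,\lambda)^2$. The divided equations are $x'=x$, $y'=-y$ and $p=0$. So the algebra is $\mathbb R\{x,y\}/(p(x,y^2,\lambda_0))$, with exceptional divisor $y=0$. The point is called:

- a *cross-cap* if $p_x\ne0$;
- of type $S_1^+$ or $S_1^-$ if $p(x,y^2,\lambda_0)$ has a nondegenerate critical point that is definite or indefinite, respectively;
- a *cuspidal edge point* if $p(x,w,\lambda_0)$ is a unit times $w$, that is, if $y^2=0$ in the algebra.

The $S_1^-$ points are the marks. The algebra of a plane curve germ determines whether its equation has nonzero differential. If the differential is zero, it determines the Hessian up to equivalence and a scalar. By Lemma 9, we can therefore read off these types from $G$.

**Lemma 11.** Two distinct sheets through a real point of $X(a,b,\theta)$ are transversal, except for exactly one saddle tangency when $a=b$. The real critical points of $\varphi$ are as follows.

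If $b=\pi/2$, there are none unless $\theta=b-a$. In that case they form a circle of cuspidal edge points.

If $b<\pi/2$, they are:

- two cross-caps if $b-a<\theta<\pi-a-b$, and two more if $\theta>a+b$;
- one $S_1^+$ point if $\theta=b-a$;
- one mark if $\theta=a+b$, and one mark if $a+b+\theta=\pi$.

*Proof.* Suppose that the pair lies over a real point. Then $t_\pm$ are real or conjugate, so we may take $\tau$ and $h=\cos\varepsilon$ real.

If $G=L=0$, then $\cos^2b\sin^2\tau=\cos^2a$. Since $a\le b$, this forces $a=b$, $\cos\tau=0$ and $h=0$. For $a=b$ we have $G=L^2-\cos^2b\cos^2\tau$, which has a real node there. This is the saddle tangency. At every other zero we have $G_h\ne0$, which gives transversality when $h\ne\pm1$.

At a critical point we may take $\varepsilon=0$. Then $|V|=1$, so
$$G(\tau,1)=\sin^2a-N(\tau)^2,\qquad N(\tau)=V\cdot\mu=\sin b\cos\theta-\cos b\sin\theta\cos\tau.$$

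If $b=\pi/2$, this vanishes only for $\theta=\pi/2-a$. In that case $G(\tau,\cos\varepsilon)=-\cos^2a\sin^2\varepsilon$, which gives the cuspidal edge.

Let $b<\pi/2$. The only critical points of $N$ are a nondegenerate minimum $N(0)=\sin(b-\theta)$ and a nondegenerate maximum $N(\pi)=\sin(b+\theta)>0$. The solutions of $N=\pm\sin a$ other than $0,\pi$ are simple zeros of $G(\tau,1)$, hence cross-caps. Counting them gives the first item.

The value $\tau=0$ is a solution when $\theta=b\mp a$, with $N=\pm\sin a$. The value $\tau=\pi$ is a solution when $a+b+\theta=\pi$, with $N=\sin a$. In all three cases $L=\cos a$, and the Hessian of $G(\tau,\cos\varepsilon)$ is
$$\operatorname{diag}\big(-2NN'',\ -2\cos a\sin b\sin\theta\big).$$
It is definite for $\theta=b-a$ and indefinite in the other two cases. ∎

### 5.2 The real singular locus

Let $\mathcal D$ be the real singular locus of $X(a,b,\theta)$. Put
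$$\Gamma=\{(\tau,h)\in\mathbb R/2\pi\mathbb Z\times\mathbb R:\ G(\tau,h)=0\},\qquad \iota(\tau,h)=(\tau+\pi,-h).$$
Unordered real or conjugate pairs $\{t_-,t_+\}$ correspond to real pairs $(\tau,h)$ modulo $\iota$.

Consider a point of $\Gamma$. If $|h|\le1$, then (8) gives real $s_\pm$. If $|h|>1$, then $V$ is real and $\eta$ is imaginary, so (8) gives conjugate $s_\pm$. In either case the image point is real. By Lemmas 9 and 10 we obtain a continuous bijection $\Gamma/\iota\to\mathcal D$. It is a homeomorphism, since $\Gamma$ is compact. It takes $\{|h|\le1\}$ to $\Sigma$ and $\{|h|>1\}$ to the whiskers.

**The case $a<b$.** Here $L\ne0$ on $\Gamma$, and $\iota$ reverses the sign of $L$. So $\mathcal D$ is the loop
$$h=\kappa(\tau):=\frac{\sqrt{\cos^2a-\cos^2b\sin^2\tau}-\cos b\cos\theta\cos\tau}{\sin b\sin\theta}>0,\tag{12}$$
and $\Sigma=\{\kappa\le1\}$.

The function $\kappa-1$ changes sign at a cross-cap. It has a strict minimum 0 at an $S_1^+$ point, and a strict maximum 0 at a mark. In row 3 it vanishes identically. In rows 1 and 8 it has no zeros, with $\kappa(0)>1$ in row 1 and $\kappa(\pi)<1$ in row 8. Together with Lemma 11, this gives the column $a<b$ of the table.

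**The case $a=b$.** Now $\Gamma$ has the two branches
$$h=\cot a\,\tan(\theta/2)\cos\tau,\qquad h=-\cot a\,\cot(\theta/2)\cos\tau.$$
Modulo $\iota$, they are two loops that meet only at $h=0$. The first is entirely visible exactly when $\theta\le2a$. The second is entirely visible exactly when $2a+\theta\ge\pi$. Equality produces a mark. Otherwise, the visible part of the loop is an arc with the meeting point in its interior. This gives the column $a=b$.

**Sums.** By (10), the finite real points of $Y(k,\theta)$ are the real solutions of $z=\pm k\sqrt{1-x^2}\pm\sqrt{1-y^2}$. The finite real singular locus is the conic
$$z=0,\qquad y^2-k^2x^2=1-k^2.$$
Its visible part is $|x|\le1$. This is two arcs for $k<1$, and the symbol $+$ for $k=1$.

Away from $|x|=1$, the two sheets along the conic are $z=\pm\big(k\sqrt{1-x^2}-\sqrt{1-y^2}\big)$. They are transversal, except for a saddle tangency at the origin when $k=1$. At each of the four points $\sin s=\sin t=0$, the 2-jet of (10) is equivalent to $(x,y^2,xy)$, so these points are cross-caps.

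Near $\infty\in S^3$, the real surface is the closure of the conic. The conic has two distinct real asymptotic directions. So this germ consists of two smooth arcs with distinct tangents, depending analytically on $(k,\theta)$.

### 5.3 Surfaces in the same cell are ambient isotopic

Each cell is convex. Join two of its points by a segment, giving an analytic family $X_\lambda$, and put $\mathcal X=\{(q,\lambda):q\in X_\lambda\}\subset S^3\times[0,1]$.

We claim that near each point $(q,\lambda_0)$, a $\lambda$-preserving chart makes $\mathcal X$ independent of $\lambda$. By properness, only the germs of the parametrization at the preimages of $q$ matter.

The claim is immediate off $\mathcal X$, for one smooth sheet, for two real transversal sheets, and for the two arcs at $\infty$. For conjugate transversal sheets $F=0$ and $\bar F=0$, use $\operatorname{Re}F$ and $\operatorname{Im}F$ as coordinates. At a cross-cap, use $p$ in (11) as the new coordinate $x$.

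At a saddle tangency, the Morse lemma with parameters gives
$$p=x^2-y^2+c(\lambda).$$
At an $S_1^\pm$ point or a cuspidal edge point we have $p_w\ne0$. After dividing $z$ by a unit, $p=w+H(x,\lambda)$. At an $S_1^\pm$ point the Morse lemma then gives
$$p=w\pm x^2+c(\lambda).$$

By the proof of Lemma 11, each saddle tangency or $S_1^\pm$ point of a product occurs at a fixed value of $(\tau,\varepsilon)$ throughout its cell. It moves continuously with $\lambda$, by (8). The tangency of a sum with $k=1$ also persists. In the displayed forms such a point exists only when $c(\lambda)=0$. Hence $c\equiv0$.

In row 3, the circle of critical points likewise persists and moves continuously. The critical set of (11) is $y=H(x,\lambda)=0$, so $H\equiv0$ by analyticity. This proves the claim.

Filter $\mathcal X$ by closed sets $\mathcal X_0\subset\mathcal X_1\subset\mathcal X$. Here $\mathcal X_1$ consists of the singular points of the surfaces $X_\lambda$. The set $\mathcal X_0$ consists of the cross-caps, the $S_1^\pm$ points, the tangencies and, for sums, the point $\infty$. In our charts, $\mathcal X_0$, $\mathcal X_1\setminus\mathcal X_0$ and $\mathcal X\setminus\mathcal X_1$ are submanifolds tangent to $\partial_\lambda$.

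Patch these local fields with a partition of unity. The result is a smooth vector field with $\lambda$-component 1, tangent to all three submanifolds. Its flow preserves $\mathcal X_0$, then $\mathcal X_1$, then $\mathcal X$, because each submanifold is closed in the complement of the preceding ones. This flow is the required isotopy. Together with Theorem 2, it proves (3)⇒(2). The implication (2)⇒(1) is trivial.

### 5.4 Different cells are not homeomorphic

The visible part is the closure of the set of points where the surface is a topological 2-manifold. So a homeomorphism preserves the visible part and the whiskers.

The sums are exactly the surfaces whose whiskers have a point of valence four. The two cells of sums differ in the non-manifold set of the visible part, which is two arcs or the symbol $+$.

Among products, the visible part is a manifold exactly in rows 1–3, where $\varphi$ is injective on the real torus. By §5.2, the surface is a torus with a disjoint circle in row 1. It is a torus with a circle attached at one point in row 2, and a torus in row 3.

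In rows 4–9, transversal double points are dense in $\Sigma$. So $\Sigma$ is the non-manifold set of the visible part, and is a topological invariant.

Marks are also topologically distinguished from transversal double points. Near a mark, the surface is a disc in which $(x,y)$ is identified with $(x,-y)$ whenever $|x|=|y|$. Removing the closed half-branch $x\ge0$ of $\Sigma$ separates the sector $|y|<x$ from the rest. This disconnects every small neighbourhood. By contrast, a transversal double point has arbitrarily small neighbourhoods that stay connected after either closed half-branch is removed.

So the homeomorphism type of $\Sigma$ and the number of marks are invariants. By the table, they separate the twelve cells in rows 4–9. This proves (1)⇒(3). ∎

## 6. Proof of Corollary 4

By §5.2, $\mathcal D$ is a figure eight if $a=b$, and a loop if $a<b$. By (K3), the type is therefore D4 exactly when $a=b$. The table then shows that $\Sigma$ is one of $\alpha$, $+$, $\infty$. This proves [L3, Conjecture 2].

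If $b=\pi/2$, then $V$ is constant along the branch (12), and so are $s_\pm$. Hence $\mathcal D$ lies on a conic, and the type is D5.

Now let $a<b<\pi/2$, and suppose that the type is D5. By (K3), one of $s_\pm,t_\pm$ is constant along some arc of (12). Then $\cos\delta=\cos(\sigma-s_0)$ or $\cos\varepsilon=\cos(\tau-t_0)$ along this arc, for a complex constant $s_0$ or $t_0$. In either case, (7) and (8) show that $V$ satisfies a nontrivial homogeneous linear equation.

By (9), and because $\cos b\ne0$, this gives $\kappa(\tau)=c_1\cos\tau+c_2\sin\tau$ on an interval. By analyticity it holds for all $\tau$, which contradicts $\kappa>0$. So the type is D3.

Thus type D5 forces $b=\pi/2$, and then all the circles $\gamma_1(s)\gamma_2(\cdot)$ are great. This proves [L3, Conjecture 1].

Finally, a celestial surface of degree 8 covered by great circles is a product with one great factor [L2, Theorem 1(c)]. So $b=\pi/2$. The surface lies in row 1, 3 or 8, according as $\theta$ is less than, equal to, or greater than $\pi/2-a$. The three examples in [L2, Conjecture 1] are pairwise non-homeomorphic, so they represent these three cells. The conjecture now follows from Theorem 3. ∎
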